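\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{parskip}
\usepackage{fullpage}

\makeatletter
\def\thm@space@setup{\thm@preskip=\parskip \thm@postskip=0pt}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Exact bridge numbers of knots with boundary-reducing surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

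\begin{abstract}
In a handlebody of any genus $g>1$, every positive integer is the bridge number
of infinitely many hyperbolic knots with a nontrivial handlebody surgery. We
prove this by computing exactly the bridge numbers of the knots of Bowman and of
Baker, Bowman and Luecke, and those of their surgery duals.
\end{abstract}

\section{Introduction}

Let $K$ be a knot in an orientable $3$--dimensional handlebody $M$ of genus $g$.
A nontrivial Dehn surgery on $K$ is \emph{cosmetic} if it produces a handlebody,
and \emph{boundary-reducing} if it produces a manifold with compressible
boundary. The \emph{surgery dual} of $K$ is the core of the new solid torus. We
write $b_g(K)$ for the bridge number of $K$ with respect to a surface parallel
to $\bdry M$. We call $K$ \emph{hyperbolic} if its exterior is irreducible,
boundary-irreducible, atoroidal, and anannular. Which integers are the bridge
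numbers of hyperbolic knots with cosmetic surgeries?

In a ball there are no such knots, by Gordon and Luecke \cite{GL}. In a solid
torus, where Berge and Gabai classified them, they all have bridge number one
\cite{Berge,Gabai89,Gabai90}. Wu \cite{Wu93} conjectured that the bridge number
is at most one in every genus. Bowman \cite{Bowman} disproved this. He built
knots $K^L_{p,q}$ in the genus two handlebody from a $2$--bridge knot $L$ and
relatively prime integers $1<p<q$, and showed that they are not $1$--bridge when
$q=p+1$ or $q=2p\pm1$. Baker, Bowman and Luecke \cite{BBL} extended the
construction to every genus $g>1$. Using the annulus twisting estimates of
\cite{BGL}, they found for each $N$ infinitely many hyperbolic knots with
cosmetic surgeries and a common bridge number that is at least $N$. As they
point out \cite[Remark 6.9]{BBL}, that common value cannot be prescribed by their
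method. They proved a parallel statement for surgeries that yield Seifert fiber
spaces with one-handles attached, for infinitely many pairs of orders of the
exceptional fibers.

We show that every value occurs, and in the Seifert case we treat every
relatively prime pair of orders. Following \cite{BBL}, a \emph{$D(p,q)$--Seifert
space} has base a disk and two exceptional fibers, of orders $p$ and $q$.

\begin{theorem}\label{thm:main}
Let $M$ be a handlebody of genus $g>1$.
\begin{enumerate}
\item For every integer $n\geq1$, infinitely many knots $K\subset M$ have a
cosmetic surgery and satisfy
\[ b_g(K)=n. \]
Their surgery duals have bridge number $\min(n,2)$.
\item For every pair of relatively prime integers $p,q>1$, infinitely many knots
$K\subset M$ have a surgery yielding a $D(p,q)$--Seifert space with $g-1$
one-handles attached and satisfy
\[ b_g(K)=\min(p,q). \]
\end{enumerate}
All of these knots are hyperbolic. In each case the surgery is longitudinal, and
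it is the only boundary-reducing surgery on the knot.
\end{theorem}

This contains the main theorem of \cite{BBL}, and it is proven in
section~\ref{sec:bridge}. The knots are those of \cite{Bowman,BBL}; what is new
is the computation of their bridge numbers. Each is a knot $K(p,q)$ determined by
relatively prime integers $p,q$ and a pair of pants $P'$ in the boundary of a
genus $g$ handlebody $H'$. We need only a mild condition on $(H',P')$, which we
call rigidity (Definition~\ref{def:rigid}). It holds for all the pairs of strong
type in \cite{BBL} and for all the pairs in \cite{Bowman}.

\begin{theorem}\label{thm:formula}
If $(H',P')$ is rigid and $|p|,|q|>1$, then
\[ b_g(K(p,q))=\min(|p|,|q|). \]
\end{theorem}

This is also proven in section~\ref{sec:bridge}. No parameter has to be large,
and the gluing does not have to be generic. In particular, every one of Bowman's
knots $K^L_{p,q}$ with $1<p<q$ has bridge number exactly $p$
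(Corollary~\ref{cor:bowman}).

The formula is the same as Schubert's for torus knots in $S^3$ \cite{Schubert},
and indeed the group of $K(p,q)$ maps onto the group of the $(p,q)$ torus knot.
Rost and Zieschang \cite{RZ} showed that at least $\min(|p|,|q|)$ meridians are
needed to generate the latter. This alone gives no bound. A bridge splitting of
genus $g$ supplies $g$ generators besides its meridians, and two arbitrary
elements suffice to generate a torus knot group. Our work is to show that those
$g$ generators can be chosen to die in the quotient. We first position the bridge
surface with a sweepout, in the manner of Hartshorn \cite{Hartshorn} and Bachman
and Schleimer \cite{BS}. We then apply the theorems of Kurosh and Grushko in a
covering space. For other uses of Grushko-type arguments in counting meridians,
see \cite{BDJW}.

Two questions are posed in \cite{BBL}, and we settle neither. The first asks
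whether a hyperbolic knot with two cosmetic surgeries must be $1$--bridge. The
second asks for a family in which the bridge numbers of the knots and of their
duals both tend to infinity. We do show that this construction cannot supply such
a family, because its duals always have bridge number at most two
(Proposition~\ref{prop:dual}). This suggests the following.

\begin{question}
Suppose a hyperbolic knot in a handlebody has a cosmetic surgery. Must either the
knot or its surgery dual have bridge number at most two?
\end{question}

Here is the plan of the paper. Section~\ref{sec:knots} recalls the knots and
proves the upper bound. Section~\ref{sec:sweep} positions a bridge surface with
respect to a pair of pants, and section~\ref{sec:meridians} turns that position
into a count of meridians. Section~\ref{sec:surgeries} studies the surgery duals
and the other surgeries. The theorems above are assembled in
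section~\ref{sec:bridge}, and section~\ref{sec:genus2} treats Bowman's knots.

\section{The knots}\label{sec:knots}

Two knots in $M$ are regarded as equal if a homeomorphism of $M$ carries one to
the other. A \emph{meridian} of a knot is any element of the knot group that is
conjugate to the class of a meridian curve or to its inverse.

A collection of disjoint arcs properly embedded in a $3$--manifold is
\emph{trivial} if the arcs are parallel into the boundary along disjoint disks.

\begin{definition}
Let $n\geq1$. An \emph{$n$--bridge splitting} for $K\subset M$ is a decomposition
$M=V\cup_\Sigma W$ in which $W$ is a collar of $\bdry M$, and each of $K\cap V$
and $K\cap W$ consists of $n$ trivial arcs. In $W$ the arcs are required to be
parallel into $\Sigma$. We set $b_g(K)=0$ if $K$ is isotopic into $\bdry M$, in
which case $K$ has a $1$--bridge splitting. Otherwise $b_g(K)$ is the least $n$
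for which $K$ has an $n$--bridge splitting.
\end{definition}

Suppose $K$ is isotopic to the union of $n$ disjoint arcs in $\bdry M$ and a
trivial collection of $n$ arcs in $M$. Pushing the former into a thin collar shows
that $b_g(K)\leq n$.

\subsection{The construction}

Let $T$ be a once-punctured torus with curves $\mu,\lambda$ that cross once, and
let $H=T\times[-1,1]$. For relatively prime $p,q$, let $\tau\subset T$ be the
simple closed curve in the class $p[\mu]+q[\lambda]$. Put
\[ K=K(p,q)=\tau\times\{0\}. \]
Let $\nu_0\subset\bdry H$ be the arc of \cite[Section 2]{BBL}. It runs in
$T\times\{-1\}$ from $\mu$ to $\bdry T$, then vertically along
$\bdry T\times[-1,1]$, and then in $T\times\{1\}$ from $\bdry T$ to $\lambda$. A
regular neighborhood of
\[ (\mu\times\{-1\})\cup\nu_0\cup(\lambda\times\{1\}) \]
in $\bdry H$ is a pair of pants $P$, and $(H,P)\cong(P\times[0,1],P\times\{0\})$.
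Let $a$ and $b$ be the components of $\bdry P$ parallel to $\mu\times\{-1\}$ and
$\lambda\times\{1\}$, and let $c$ be the third. With suitable basings, any two of
$a,b,c$ form a free basis of $\pi_1(H)$.

Now let $H'$ be a handlebody of genus $g>1$. Let $P'\subset\bdry H'$ be a pair of
pants whose boundary curves $a,b,c$ are essential in $\bdry H'$. Glue $H$ to $H'$
by a homeomorphism $P\to P'$ that matches these labels, and call the result $M$.
Then $P$ is properly embedded in $M$ and disjoint from $K$. Since $H$ is a collar
on $P$, there is a homeomorphism $(M,c)\to(H',c)$ homotopic to a retraction. In
particular $M$ is a handlebody of genus $g$ and $\pi_1(M)=\pi_1(H')$. We write $X$
for the exterior of $K$ in $M$, and $\gamma$ for the longitudinal slope on
$\bdry N(K)$ determined by $T\times\{0\}$.

\begin{definition}\label{def:rigid}
The pair $(H',P')$ is \emph{rigid} if
\begin{enumerate}
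\item[(R1)] every essential disk in $H'$ meets $c$, and
\item[(R2)] every incompressible annulus in $H'$ that misses $c$, and whose core
is freely homotopic to $a$ or $b$, is boundary parallel.
\end{enumerate}
\end{definition}

These conditions then hold for $(M,c)$ as well. By (R1), none of $a,b,c$ is
null-homotopic in $M$, so $P$ is incompressible. Some such hypothesis is needed in
Theorem~\ref{thm:formula}: if $H'=P'\times[0,1]$, then $K$ is parallel into
$\bdry M$.

We also use the terminology of \cite[Section 3]{BBL}.
\begin{itemize}
\item The pair has \emph{handlebody type} if $H'$ contains disjoint disks $D_a$ and
$D_b$ that meet $a\cup b$ in one point each, lying on $a$ and on $b$ respectively.
\item It has \emph{Seifert type} if $a$ and $b$ are primitive in $H'$ and cobound
an annulus of $\bdry H'$ outside $P'$.
\item A pair of either type is \emph{strong} if $c$ meets every essential disk and
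every essential annulus in $H'$. For Seifert type in genus two, $P'$ is also
required to be $\bdry$--incompressible.
\end{itemize}
Strong pairs are clearly rigid. The next statement collects what we take from
\cite{BBL}. Its parts are, in order, Proposition 3.8, Lemma 3.6 with Proposition
3.12, and Propositions 5.18(4) and 5.19 there.

\begin{prop}[Baker--Bowman--Luecke]\label{prop:BBL}\
\begin{enumerate}
\item If $(H',P')$ has handlebody type, $\gamma$--surgery on $K(p,q)$ yields a
handlebody. If it has Seifert type, the surgery yields a $D(p,q)$--Seifert space
with $g-1$ one-handles attached.
\item If $(H',P')$ is strong, then $P'$ is $\bdry$--incompressible in $H'$. If also
$|pq|\geq3$, then $K(p,q)$ is hyperbolic.
\item For each $g>1$ and each of the two types, there is a sequence of strong
pairs of genus $g$ with the following property. Whenever $pq\neq0$, the least
number of times that $K(p,q)$ meets an essential disk of $M$ tends to infinity
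along the sequence.
\end{enumerate}
\end{prop}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
If $pq\neq0$, then $b_g(K(p,q))\leq\min(|p|,|q|)$.
\end{lemma}

\begin{proof}
Push $K$ down to $T\times\{-1\}$. There $P$ consists of an annulus $N(\mu)$ and a
band around part of $\nu_0$. In the pair of pants $T-N(\mu)$, the curve $\tau$
appears as $|q|$ parallel arcs joining the two sides of $N(\mu)$, and $\nu_0$
appears as an arc joining one side of $N(\mu)$ to $\bdry T$. We can move the
former off the latter by an isotopy that slides endpoints along the boundary, and
this isotopy extends over $N(\mu)$.

Now $K$ consists of $|q|$ arcs in $\bdry H-P\subset\bdry M$ and $|q|$ disjoint arcs
properly embedded in $P$. The vertical rectangles over the latter in
$H\cong P\times[0,1]$ show that they are trivial in $M$. Hence $b_g(K)\leq|q|$.
Pushing $K$ up to $T\times\{1\}$ instead gives $b_g(K)\leq|p|$.
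\end{proof}

\section{Sweeping out the pair of pants}\label{sec:sweep}

Throughout this section and the next, $(H',P')$ is rigid. We begin with the
well-known algebraic form of (R1); compare \cite{Lyon}.

\begin{lemma}\label{lem:factor}
The curve $c$ is not conjugate into a proper free factor of $\pi_1(M)$.
\end{lemma}

\begin{proof}
Suppose it is. Then there is a homotopy equivalence $f$ from $M$ to a wedge of
circles such that $f(c)$ misses a regular value $x$ on one of the circles. The
surface $f^{-1}(x)$ misses $c$ and is nonzero in $H_2(M,\bdry M)$. Each of its
components has trivial image in $\pi_1(M)$. By the loop theorem it compresses to a
union of disks and spheres with the same boundary and the same homology class. One
of the disks is essential, contrary to (R1).
\end{proof}

\begin{prop}\label{prop:position}
If $K$ has an $n$--bridge splitting, then it has an $n$--bridge splitting
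$M=V\cup_\Sigma W$ with the following properties.
\begin{enumerate}
\item $V$ misses a properly embedded arc $e\subset P$ that has both ends on $c$ and
separates $a$ from $b$.
\item There is a connected surface $Z\subset V\cap H'$ such that
$\pi_1(Z)\to\pi_1(M)$ is onto.
\end{enumerate}
\end{prop}

\begin{proof}
The given splitting determines a sweepout $h\colon M\to[0,1]$, as in \cite{BS}.
The set $h^{-1}(0)$ is a spine of the inner handlebody together with $n$ arcs
leading to $K$. The set $h^{-1}(1)$ is $\bdry M$ together with $n$ arcs leading to
$K$. For $0<t<1$, the level surface $\Sigma_t$ gives an $n$--bridge splitting
$M=V_t\cup W_t$. After a perturbation, $P$ is transverse to these two graphs, and
elsewhere in its interior $h|_P$ is a Morse function with distinct critical values.

\begin{claim}\label{clm:trivial}
Suppose a simple closed curve $\delta\subset\Sigma_t$ is freely homotopic in $M$ to
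$c$. Then every simple closed curve in $\Sigma_t-\delta$ that is null-homotopic in
$M$ bounds a disk in $\Sigma_t$.
\end{claim}

\begin{proof}
The inclusion $V_t\to M$ is a homotopy equivalence. By Dehn's lemma, a
counterexample would bound an essential disk of $V_t$ missing $\delta$. Then
$\delta$, and hence $c$, would be conjugate into a proper free factor. This
contradicts Lemma~\ref{lem:factor}.
\end{proof}

For $t$ near $0$, every curve of $\Sigma_t\cap P$ is inessential in $P$. For $t$
near $1$, some curve of $\Sigma_t\cap P$ is parallel in $P$ to $c$. So there are
regular values $t_-<t_+$, close to and on either side of a single critical value,
such that $\Sigma_{t_+}\cap P$ contains a curve parallel to $c$ and
$\Sigma_{t_-}\cap P$ does not. The critical point is a saddle. We show that
\[ V=V_{t_-},\qquad \Sigma=\Sigma_{t_-},\qquad W=W_{t_-} \]
is the splitting we want.

\begin{claim}\label{clm:c}
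There are a simple closed curve $c_-\subset\Sigma-P$ and a homeomorphism
$(V,c_-)\to(M,c)$ that is homotopic to the inclusion.
\end{claim}

\begin{proof}
Among the curves of $\Sigma_{t_+}\cap P$ parallel to $c$, let $c_+$ be the one
closest to $c$. The closure of the component of $P-\Sigma_{t_+}$ containing $c$ is
a planar surface in $W_{t_+}$. Its boundary consists of $c$, $c_+$, and curves that
are inessential in $P$. By Claim~\ref{clm:trivial}, these last curves bound disks
in $\Sigma_{t_+}$. Thus $c$ and $c_+$ are freely homotopic in the collar
$W_{t_+}$. Homotopic essential simple closed curves on a surface are isotopic, so
stretching $V_{t_+}$ across the collar gives a homeomorphism
$(V_{t_+},c_+)\to(M,c)$ homotopic to the inclusion.

Identify $\Sigma_{t_+}$ with $\Sigma$ by the product structure between them. The
curves of $P$ at the two levels are isotopic to boundary components of a regular
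neighborhood of the critical level set of $h|_P$. Hence $c_+$ is isotopic to a
curve $c_-\subset\Sigma$ disjoint from $\Sigma\cap P$.
\end{proof}

By Claim~\ref{clm:trivial} with $\delta=c_-$, a curve of $\Sigma\cap P$ that is
inessential in $P$ is inessential in $\Sigma$. The converse holds because $P$ is
incompressible, so we may call these curves inessential without ambiguity. The
essential curves of $\Sigma\cap P$ are parallel in $P$ to $a$ or to $b$. Therefore
$\Sigma\cap P$ lies in a disjoint union of disks, a collar of $a$, and a collar of
$b$. The rest of $P$ is connected and contains $c$, so it lies in $W$. It contains
an arc $e$ as in (1).

We turn to (2). Let $\mathcal D\subset\Sigma$ be the union of the disks bounded by
the inessential curves of $\Sigma\cap P$. It is a disjoint union of disks, and it
misses $c_-$. Let $Q_1,\dots,Q_k$ be the components of $V\cap P$ that have an
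essential boundary curve; possibly $k=0$. Each $Q_i$ lies in the collar of $a$ or
of $b$ and has exactly two essential boundary curves.

Cap off the inessential boundary curves of the $Q_i$ with the disks that they bound
in $\Sigma$. Push these caps slightly into $V$, moving each one deeper than the
caps that contain it. The result is a collection of disjoint, properly embedded
annuli $\wh Q_i\subset V$ that miss $c_-$. Each has core homotopic to $a$ or $b$,
and so is incompressible.

By Claim~\ref{clm:c} and (R2), each $\wh Q_i$ is parallel into $\Sigma$ across a
solid torus $N_i$. Any two of these solid tori are nested or disjoint. Indeed,
$V-N_i$ carries the noncyclic group $\pi_1(V)$, so it cannot lie in $N_j$. Let $V'$
be the closure of $V-\bigcup N_i$. It is isotopic to $V$, so
$\pi_1(\bdry V')\to\pi_1(M)$ is onto.

The surface $\bdry V'$ is made of pieces of $\Sigma$ and the outermost annuli
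$\wh Q_i$. Remove from it the interiors of the caps and of the components of
$\mathcal D$ that it contains, and call the result $Z$. We have removed only
disjoint disks, so $Z$ is connected and $\pi_1(Z)\to\pi_1(M)$ is onto.

Now $Z$ consists of subsurfaces of the $Q_i\subset P$ and pieces of $\Sigma$ whose
interiors miss $P$. At the two essential boundary curves of an outermost $Q_i$, the
adjacent pieces of $Z\cap\Sigma$ leave $P$ on the same side, namely the side of
$\wh Q_i$ on which $V'$ lies. Thus $Z$ never crosses $P$, and it lies in $H$ or in
$H'$. If $Z\subset H$, then $a$ and $c$ generate $\pi_1(M)$. This makes them a free
basis, contrary to Lemma~\ref{lem:factor}. Hence $Z\subset H'$.
\end{proof}

\section{Meridional generators}\label{sec:meridians}

Assume that $pq\neq0$, and take $V$, $e$, and $Z$ from
Proposition~\ref{prop:position}. Let $M_e$ be obtained from $M$ by removing a
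neighborhood of $e$ that misses $V$ and $K$. Then $M_e$ is the union of a copy of
$H'$ and a copy of $H$, glued along two annuli $A_a$ and $A_b$ with cores $a$ and
$b$. We keep the names $H'$ and $H$ for these pieces.

Choose a base point in $Z$. The free group $A=\pi_1(H')$ of rank $g$ injects into
$\pi_1(M_e)$, because it injects into $\pi_1(M)$. Let $\wt M\to M_e$ be the cover
corresponding to $A$, and let $\wt K$ be the full preimage of $K$. The next lemma
says that $K$ becomes unknotted in this cover.

\begin{lemma}\label{lem:cover}
There is a meridian $m_j$ for each component of $\wt K$ such that
\[ \pi_1(\wt M-\wt K)=A*F, \]
where $F$ is the free group with basis $\{m_j\}$.
\end{lemma}

\begin{proof}
The preimages of $H'$ and $H$ cut $\wt M$ into pieces, glued along the preimages of
$A_a$ and $A_b$. These surfaces are $\pi_1$--injective, so they present
$\pi_1(\wt M)$ as a graph of groups. One piece is a copy of $H'$ and carries the
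whole group. Hence the graph is a tree, and the group of every other piece equals
that of its gluing surface on the side toward this copy of $H'$.

The two pieces adjacent to this copy are therefore the covers $H_a$ and $H_b$ of
$H$ with groups $\gen a$ and $\gen b$. In the free group $\pi_1(H)$ on $a$ and $b$,
the subgroups $\gen a$ and $\gen b$ are malnormal, and each meets every conjugate
of the other trivially. So all the other gluing surfaces in $H_a$ and $H_b$ are
simply connected. It follows that all the remaining pieces and gluing surfaces are
simply connected too.

A piece that covers $H$ has the form $\wt T\times[-1,1]$, where $\pi_1(\wt T)$ is
trivial, $\gen\mu$, or $\gen\lambda$. Since $pq\neq0$, no nontrivial power of
$\tau$ is conjugate into these subgroups. Thus $\wt K$ meets the piece in disjoint,
properly embedded lines $\ell_j\times\{0\}$.

Removing the strips $\ell_j\times[0,1]$ from the piece leaves a space that
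deformation retracts to $\wt T\times\{-1\}$. Restoring $\ell_j\times(0,1]$ adds one
free generator, which is a meridian of $\ell_j\times\{0\}$. So the complement of
$\wt K$ in the piece has group
\[ \pi_1(\wt T\times\{-1\})*(\text{the free group on one meridian for each line}). \]
Using the strips $\ell_j\times[-1,0]$ gives the same statement with
$\wt T\times\{1\}$ in place of $\wt T\times\{-1\}$.

We use the first form for $H_a$, whose gluing annulus is parallel to
$\mu\times\{-1\}$. We use the second for $H_b$, whose gluing annulus is parallel to
$\lambda\times\{1\}$. For the simply connected pieces either form will do. Van
Kampen's theorem now gives the lemma.
\end{proof}

\begin{prop}\label{prop:generate}
If $K$ has an $n$--bridge splitting, then $\pi_1(X)$ is generated by $\pi_1(H')$ and
at most $n$ meridians.
\end{prop}

\begin{proof}
The map $\pi_1(Z)\to\pi_1(M)$ is onto, and the inclusions of $V$ and $H'$ into $M$
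are homotopy equivalences. So $\pi_1(Z)$ maps onto both $\pi_1(V)$ and $A$. It
follows that the image of $\pi_1(V)$ in $\pi_1(M_e)$ is $A$. Hence $V$ lifts to
$\wt M$, with $Z$ lifting into the distinguished copy of $H'$.

Let $\Lambda$ be the image of $\pi_1(V-K)$ in $\pi_1(\wt M-\wt K)=A*F$ under this
lift. It has three properties.
\begin{enumerate}
\item[(a)] $\Lambda$ is generated by $g$ elements together with $n$ conjugates of
the elements $m_j^{\pm1}$. This is because $K\cap V$ consists of $n$ trivial arcs
in a handlebody of genus $g$.
\item[(b)] $\Lambda$ contains $A$. This is because $Z\subset H'$ misses $K$.
\item[(c)] $\Lambda$ maps onto $\pi_1(X)$. Indeed, $\pi_1(\Sigma-K)\to\pi_1(W-K)$ is
onto, and so $\pi_1(V-K)\to\pi_1(M-K)$ is onto.
\end{enumerate}

Apply the Kurosh subgroup theorem \cite{SW} to $\Lambda$, regarding $A*F$ as the
free product of $A$ and the groups $\gen{m_j}$. By (b) we obtain
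\[ \Lambda=A*B*C_1*\dots*C_r. \]
Here each $C_i$ is a nontrivial subgroup of a conjugate of some $\gen{m_j}$, and $B$
collects all the other factors. Moreover, any element of $\Lambda$ that is conjugate
in $A*F$ to some $m_j^{\pm1}$ is conjugate in $\Lambda$ into some $C_i$.

Killing the $C_i$ therefore kills the $n$ meridional generators in (a), and so
$A*B$ is generated by $g$ elements. Since $A$ has rank $g$, Grushko's theorem
\cite{SW} shows that $B$ is trivial. Then $\Lambda$ is free of rank $g+r$, and (a)
gives $r\leq n$.

The image of each $C_i$ in $\pi_1(X)$ lies in the cyclic group generated by a
meridian. The proposition now follows from (c).
\end{proof}

The remaining ingredient is due to Rost and Zieschang \cite{RZ}. We include a short
proof, which uses the companion matrices familiar from hypergeometric monodromy
\cite{BH}.

\begin{lemma}[Rost--Zieschang]\label{lem:RZ}
For relatively prime $1<p<q$, the group of the $(p,q)$ torus knot cannot be
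generated by fewer than $p$ meridians.
\end{lemma}

\begin{proof}
The group is $G=\gen{x,y\mid x^p=y^q}$, and $m=x^uy^v$ is a meridian when
$uq+vp=1$. Let $R$ be the companion matrix of $t^p-1$. Let $S$ be the companion
matrix of a monic polynomial of degree $p$ whose roots are distinct $q$th roots of
$2$. Then $R^p=I$, $S^q=2I$, and $R-S$ has rank one.

Put $\kappa=2^{1/q}$, and define $\rho\colon G\to GL_p(\C)$ by
\[ \rho(x)=R^q,\qquad \rho(y)=\kappa^pS^{-p}. \]
This is well defined, since $\rho(x)^p=I=\rho(y)^q$. We have $\rho(x^u)=R$ and
$\rho(y^v)=\kappa S^{-1}$, so $\rho(m)=\kappa RS^{-1}$. Thus every conjugate of $m$
acts as the scalar $\kappa$ on a hyperplane.

Suppose fewer than $p$ conjugates of $m$ generate $G$. Their hyperplanes contain a
common vector $w\neq0$, which spans a $G$--invariant line. The group acts on this
line by a character, so $\rho(m)w=\kappa w$. Hence $w$ is an eigenvector of both
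$R$ and $S$, with the same eigenvalue. This is impossible, because the eigenvalues
of $R$ have modulus $1$ and those of $S$ have modulus $\kappa$.
\end{proof}

\section{The surgeries}\label{sec:surgeries}

For a slope $\sigma$ on $\bdry N(K)$, let $H(\sigma)$ and
$M(\sigma)=H'\cup_PH(\sigma)$ be the results of $\sigma$--surgery on $K$ in $H$ and
in $M$. We use two theorems of Wu.
\begin{enumerate}
\item[(W1)] Let $K$ be a hyperbolic knot in a handlebody. Any two slopes whose
fillings have compressible boundary are at distance at most one \cite{Wu92}.
\item[(W2)] A knot in a handlebody with a cosmetic surgery has bridge number at most
one if and only if its surgery dual does \cite[Theorem 5]{Wu93}.
\end{enumerate}

We will twice use the following observation. Suppose a disk $E$ properly embedded
in $H(\sigma)$ meets $P$ in a single arc. Then $N(E)$ meets the rest of $M(\sigma)$
in a single disk, so removing $N(E)$ does not change the homeomorphism type of
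$M(\sigma)$.

\begin{prop}\label{prop:dual}
If $(H',P')$ has handlebody type, the surgery dual $K^*\subset M(\gamma)$ of
$K(p,q)$ satisfies $b_g(K^*)\leq2$.
\end{prop}

\begin{proof}
As in \cite[Proposition 3.8]{BBL}, the surgery turns $T\times\{0\}$ into a disk $E$,
which meets $P$ in a single arc separating $a$ from $b$. This disk splits
$H(\gamma)$ into solid tori $J_-$ and $J_+$. They are obtained by attaching a
$2$--handle along $\tau\times\{0\}$ to $T\times[-1,0]$ and to $T\times[0,1]$
respectively.

The knot $K^*$ crosses $E$ twice and meets $J_\pm$ in the cocore $k_\pm$ of the
$2$--handle. Each half of $H$ has a meridian disk that meets $\tau\times\{0\}$ once,
so $k_\pm$ is trivial in $J_\pm$.

Remove $N(E)$ from $M(\gamma)$. What remains is
\[ M''=J_-\cup_{A_a}H'\cup_{A_b}J_+, \]
where $A_a$ and $A_b$ are annuli with cores $a$ and $b$. The two product arcs
$K^*\cap N(E)$ can be isotoped, rel endpoints, to disjoint arcs in the disk along
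which $N(E)$ is attached to $M''$. So it suffices to show that $k_-\cup k_+$ is
trivial in $M''$.

The disks $D_a$ and $D_b$ exhibit $H'$ as a boundary connected sum of
$A_a\times[0,1]$, $A_b\times[0,1]$, and a handlebody of genus $g-2$. The summing
disks miss $A_a\cup A_b$. Absorbing the two products into $J_-$ and $J_+$ exhibits
$M''$ as a boundary connected sum of $J_-$, $J_+$, and that handlebody. A disk
showing that $k_\pm$ is trivial in $J_\pm$ can be isotoped off the summing disk.
Hence $k_-\cup k_+$ is trivial in $M''$.
\end{proof}

The uniqueness of the boundary-reducing surgery is shown in \cite{Bowman,BBL} for
the families considered there. Here is a direct proof for all the parameters that
we need.

\begin{prop}\label{prop:unique}
Suppose $(H',P')$ is strong and $|pq|\geq3$. Then $\gamma$ is the only slope of a
boundary-reducing surgery on $K(p,q)$.
\end{prop}

\begin{proof}
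By Proposition~\ref{prop:BBL} and (W1), any other such slope $\sigma$ is at distance
one from both $\gamma$ and the meridian. So $H(\sigma)$ is obtained by cutting $H$
along $T\times\{0\}$ and regluing by a single Dehn twist along $\tau$. It is again a
product $T\times[-1,1]$. The curves $a$ and $b$ are primitive in it, with homology
classes $[\mu]$ and $[\lambda]\pm p[\tau]$. Since $[c]=\pm[a]\pm[b]$, any two of
$a,b,c$ span a subgroup of $H_1(H(\sigma))$ of index
\[ k=|1\pm pq|\geq2. \]
In particular, both $P$ and its complement in $\bdry H(\sigma)$ are incompressible
in $H(\sigma)$.

In $H'$, both $P'$ and its complement are incompressible by (R1), and $P'$ is
$\bdry$--incompressible by Proposition~\ref{prop:BBL}(2). If $P$ is also
$\bdry$--incompressible in $H(\sigma)$, then an innermost circle and outermost arc
argument shows that $\bdry M(\sigma)$ is incompressible. So assume that some disk
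$E\subset H(\sigma)$ meets $P$ in a single essential arc.

Suppose first that the arc joins two different components of $\bdry P$. Then $E$
cuts $H(\sigma)$ into a solid torus $J$. The third component of $\bdry P$ lies on
$\bdry J$, and the index computation shows that it has winding number $k$. It is
therefore not primitive, so it is $c$.

Suppose instead that the arc joins a component of $\bdry P$ to itself. The other two
components miss $E$ and are independent in homology. So $E$ cuts $H(\sigma)$ into
two solid tori, each containing one of them, and the product of their winding
numbers is $k$. Since $a$ and $b$ are primitive, one of the two curves is $c$. It
has winding number $k$ in its solid torus $J$, and the other curve is a longitude of
the other solid torus.

In both cases, removing $N(E)$ shows that $M(\sigma)$ is homeomorphic to the union
of $H'$ and $J$ along an annulus with core $c$. Every essential disk of $J$ meets
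$c$ at least $k\geq2$ times. Every essential disk of $H'$ meets $c$ at least twice,
by (R1) and Lemma~\ref{lem:factor}. The same cut and paste argument shows that
$\bdry M(\sigma)$ is incompressible.
\end{proof}

\section{Bridge numbers}\label{sec:bridge}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, suppose that $K$ has
an $n$--bridge splitting with $n\geq1$.

Let $G$ be the quotient of $\pi_1(X)$ by the normal closure of $\pi_1(H')$. By van
Kampen's theorem, $G$ is the quotient of $\pi_1(H-K)$ by the normal closure of $a$
and $b$. Attaching $2$--handles to $H$ along $\mu\times\{-1\}$ and
$\lambda\times\{1\}$ gives a ball in $S^3$, in which $T\times\{0\}$ is a punctured
Heegaard torus. Thus $G$ is the group of the $(p,q)$ torus knot, and meridians of
$K$ map to meridians of that knot.

By Proposition~\ref{prop:generate}, $G$ is generated by at most $n$ meridians.
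Lemma~\ref{lem:RZ} then gives $n\geq\min(|p|,|q|)$. This minimum is at least two, so
$K$ has no $1$--bridge splitting. In particular, $K$ is not isotopic into $\bdry M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), take the knots $K(n,2n+1)$ formed from the strong pairs of handlebody type
in Proposition~\ref{prop:BBL}(3). For (2), take the knots $K(p,q)$ formed from the
strong pairs of Seifert type there.

In each case the product of the two parameters is at least $3$. By
Proposition~\ref{prop:BBL}, the knots are hyperbolic, they have the stated
longitudinal surgeries, and infinitely many of them are distinct. By
Proposition~\ref{prop:unique}, they have no other boundary-reducing surgery.

Theorem~\ref{thm:formula} gives the bridge number in (2), and in (1) when $n\geq2$.
In the latter case the dual has bridge number at most two by
Proposition~\ref{prop:dual}, and at least two by (W2).

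When $n=1$, Lemma~\ref{lem:upper} and (W2) show that the knot and its dual have
bridge number at most one. Neither is isotopic into the boundary, because their
common exterior is boundary-irreducible and anannular.
\end{proof}

\section{The genus two case}\label{sec:genus2}

Bowman's pairs need not be strong. They are nevertheless rigid, because (R2) is
automatic for them.

\begin{lemma}\label{lem:genus2}
A pair of handlebody type and genus two satisfies (R2).
\end{lemma}

\begin{proof}
Let $Q\subset H'$ be an incompressible annulus that misses $c$. By symmetry we may
assume that its core is homotopic to $a$. Algebraic intersection with $Q$ vanishes
on $a$ and on $c$, and these curves generate $H_1(H')$. Hence $Q$ separates $H'$,
into handlebodies $N_1$ and $N_2$.

Since $a$ is primitive, killing it in $\pi_1(H')=\pi_1(N_1)*_{\gen a}\pi_1(N_2)$
gives $\Z$. This quotient is the free product of the corresponding quotients of
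$\pi_1(N_1)$ and $\pi_1(N_2)$, so one of those is trivial. The handlebody $N_i$ in
question is then a solid torus on which $Q$ is longitudinal. So $Q$ is boundary
parallel.
\end{proof}

\begin{corollary}\label{cor:bowman}
Let $L$ be a nontrivial $2$--bridge knot, and let $1<p<q$ be relatively prime. Then
the knot $K^L_{p,q}$ of \cite{Bowman} has bridge number $p$, and its surgery dual
has bridge number $2$.
\end{corollary}

\begin{proof}
Up to the order of the parameters, $K^L_{p,q}$ is the knot $K(p,q)$ formed from a
genus two pair of handlebody type; see \cite[Section 4]{Bowman} and
\cite[Section 7]{BBL}. For this pair, attaching a $2$--handle to $H'$ along $c$
gives the exterior of $L$.

If $c$ missed an essential disk, it would be conjugate to a power of a basis
element of $\pi_1(H')$. The group of $L$ would then be the free product of $\Z$ and
a cyclic group. Its abelianization is $\Z$, so it would be $\Z$, and $L$ would be
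trivial. Thus (R1) holds, and the pair is rigid by Lemma~\ref{lem:genus2}. The
corollary follows from Theorem~\ref{thm:formula}, Proposition~\ref{prop:dual}, and
(W2).
\end{proof}

\end{document}
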